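\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial convexity of arbitrary open Whitney umbrellas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all germs of smooth diffeomorphisms of $\cx^2$ that take the open Whitney umbrella
to a locally polynomially convex surface. No symplectic condition is needed. For a generic
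diffeomorphism the answer depends only on orientation, and every orientation preserving real
analytic image of the umbrella is locally polynomially convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is polynomial convexity of a real surface in $\cx^2$ near the simplest
kind of point at which its parametrization fails to be an immersion. In the coordinates
$z=x+iy$, $w=u+iv$ the model is the {\it open Whitney umbrella} $\Sigma=\pi(\rl^2)$, where
$$
\pi:\rl^2\ni(t,s)\mapsto \Big(ts,\frac{2t^3}{3},t^2,s\Big)\in\rl^4_{(x,u,y,v)} .
$$
This surface is Lagrangian, and it came to prominence through Givental's construction \cite{Gi}
of singular Lagrangian surfaces in $\cx^2$.

A set is {\it locally polynomially convex} near a point if its intersections with all
sufficiently small closed balls centred there are polynomially convex. Shafikov and Sukhov proved
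that $\phi(\Sigma)$ has this property near its vertex when $\phi$ is a generic symplectomorphism,
first in the real analytic case \cite{SS1} and then in the smooth case \cite{SS2}. They also
noted that for generic $\phi$ it is enough that $D\phi(0)$ be symplectic. Mitrea and Shafikov
\cite{MS} proved the result for all smooth symplectomorphisms. These three papers rest on the
phase portrait of a characteristic foliation.

The singularity itself is not tied to symplectic geometry. A smooth map $\rl^2\to\cx^2$ has the
form $\phi\circ\pi$, with $\phi$ a diffeomorphism, near any point of rank one at which its
$3$-jet is otherwise generic. We decide local polynomial convexity of $\phi(\Sigma)$ for
{\it every} $\phi$.

Throughout, $\phi$ is a germ of a $C^\infty$ diffeomorphism of $(\cx^2,0)$, and
$$
f=\phi\circ\pi,\qquad S=\phi(\Sigma),\qquad \Delta=\det(f_s,f_t),
$$
the determinant being taken over $\cx$. The zeros of $\Delta$ other than the origin correspond to
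the complex points of $S$.

\begin{defn}\label{d.ess}
We say that $S$ {\it has no essential complex points} if the origin has a neighbourhood $U$ in
$\rl^2$ such that $\Delta$ has winding number zero along $\partial D$ for every smoothly bounded
closed disc $D\subset U\setminus\{0\}$ with $\Delta\ne0$ on $\partial D$.
\end{defn}

The condition allows complex points, and even curves of them, but excludes elliptic and
hyperbolic points accumulating at the vertex. Our main result is the following.

\begin{theorem}\label{t.plus}
Suppose that $\phi$ preserves orientation. Then $S$ is locally polynomially convex near the origin
if and only if it has no essential complex points.
\end{theorem}

\begin{cor}\label{c.plus}
Suppose that $\phi$ preserves orientation. Then $S$ is locally polynomially convex near the origin
in each of the following cases:
\begin{itemize}
\item[(i)] $S\setminus\{0\}$ is totally real; this holds whenever $D\phi(0)$ is symplectic;
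\item[(ii)] $\phi$ is real analytic.
\end{itemize}
\end{cor}

For the opposite orientation convexity is exceptional. To describe the exceptions put
\begin{equation}\label{e.abcd}
a=f_s(0),\qquad b=\tfrac12f_{tt}(0),\qquad c=f_{ts}(0),\qquad d=\tfrac16f_{ttt}(0).
\end{equation}
These vectors are the images of $\partial_v,\partial_y,\partial_x,\frac23\partial_u$ under
$D\phi(0)$.

\begin{theorem}\label{t.minus}
Suppose that $\phi$ reverses orientation. Then $S$ is locally polynomially convex near the origin
if and only if one of the following holds:
\begin{itemize}
\item[(i)] $b\in\cx a$;
\item[(ii)] $b\notin\cx a$, $c=c_1a+c_2b$ with $c_2$ real, and the function
$\Delta_0=\Delta/\det(a,b)$ satisfies $\Im c_1\cdot\Im\Delta_0\ge0$ on the curve
$\{\Re\Delta_0=0\}$ near the origin.
\end{itemize}
\end{theorem}

We call the umbrella {\it nondegenerate} if $ia\notin{\rm span}_\rl(a,b,c)$. This is an open dense
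condition on $D\phi(0)$, under which $S\setminus\{0\}$ is totally real and both exceptions are
excluded. Hence {\it a nondegenerate umbrella is locally polynomially convex if and only if
$\det D\phi(0)>0$}. This parallels the dichotomy between hyperbolic complex points, which are
locally polynomially convex by Forstneri\v c and Stout \cite{FS}, and elliptic ones, which are not
by Bishop \cite{Bi}. Degenerate umbrellas play the part of the parabolic points studied by
J\"oricke \cite{Jo}. A topological relation between Lagrangian umbrellas and hyperbolic points
appears in the work of Nemirovski and Siegel \cite{NS}.

Both alternatives hold in a strong form.

\begin{theorem}\label{t.equiv}
For every $\phi$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is locally polynomially convex near the origin;
\item[(ii)] on some compact neighbourhood of the origin in $S$ every continuous function is a
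uniform limit of holomorphic polynomials;
\item[(iii)] some compact neighbourhood of the origin in $S$ has a basis of Stein neighbourhoods
in $\cx^2$.
\end{itemize}
\end{theorem}

We do not use characteristic foliations. The nondegenerate orientation preserving case, which
contains the umbrella theorems of \cite{SS1,SS2,MS}, is settled by a short computation in
Section~\ref{s.nondeg}. It follows the scheme of \cite{FS}: one passes to a branched double cover
and applies Kallin's lemma. The two sheets obtained here have tangent planes meeting in a line,
a situation in which convexity can depend on higher order terms, see Gorai \cite{Go}.
Sections~\ref{s.I} and~\ref{s.II} treat the two kinds of degenerate umbrellas, by rescaling and by
a version of Kallin's lemma for almost holomorphic functions. The negative results are proved in
Section~\ref{s.neg}. There we localize the idea, found in Nemirovski \cite{Ne} and
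Forstneri\v c \cite{Fo}, that adjunction inequalities obstruct Stein neighbourhoods. That argument
does not describe the hull when it is nontrivial, and we leave this question aside.

\section{Background}

We write $\widehat K$ for the polynomial hull of a compact set $K$, and $\mathcal P(K)$ for the
closure of the polynomials in $C(K)$. The germ $S$ is represented by the image of a small closed
disc. The letter $C$ denotes positive constants.

\subsection{Local maximum sets}
A locally closed subset $E$ of a complex surface is a {\it local maximum set} (cf.\ \cite{Sl}) if
no smooth strictly plurisubharmonic function defined near a point of $E$ has a local maximum on
$E$ at that point. We put $bE=\overline E\setminus E$. Relatively open subsets of $E$ are again
local maximum sets. By Rossi's local maximum principle \cite{St}, applied to the exponential of a
Levi polynomial, $\widehat K\setminus K$ is a local maximum set.

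The next lemma collects standard facts. Convergence of closed sets is understood in the sense of
Kuratowski, so that every sequence has a convergent subsequence.

\begin{lemma}\label{l.max}
{\rm (i)} Let $E\subset\cx^2$ be a bounded local maximum set. Let $\psi\in C(\overline E)$ be,
locally on $E$, the restriction of a smooth plurisubharmonic function. Then
$\psi\le\max_{bE}\psi$ on $E$. In particular, $E\subset\widehat{bE}$.

{\rm (ii)} Let $E_j$ be local maximum sets for complex structures which converge to that of
$\cx^2$ smoothly on compact sets, and let $\overline E_j\to X$. If a closed set $F$ contains all
limit points of all sequences $p_j\in bE_j$, then $X\setminus F$ is a local maximum set.

{\rm (iii)} Let $E_j$ and $X$ be as in {\rm (ii)}. Suppose that, in a fixed neighbourhood of a
point $p$, surfaces $M_j$ converge smoothly to a totally real surface $M\ni p$, and that
$bE_j\subset M_j$, $E_j\cap M_j=\varnothing$ and $X\subset M$ there. Then $p\notin X$.

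{\rm (iv)} If a local maximum set $E$ lies in $\{\Im z=0\}$, then each slice $E\cap\{z=z_0\}$ is
open in the line $\{z=z_0\}$.
\end{lemma}

\begin{proof}
For (i), add to $\psi$ a small multiple of the squared norm. For (ii), a local maximum on $X$ can
be made strict by a small quadratic perturbation, and it then produces local maxima on $E_j$ for
large $j$.

(iii) On a small closed ball $B$ centred at $p$ the functions $\rho_j=\dist(\cdot,M_j)^2$ are
uniformly strictly plurisubharmonic for large $j$. Take $\chi\ge0$ of small $C^2$ norm, zero near
$p$ and positive on $\partial B$. For large $j$ we have $\rho_j\le\chi$ on
$\overline E_j\cap\partial B$ and on $bE_j\cap B$, and hence on $E_j\cap B$. So $E_j$ misses a
fixed neighbourhood of $p$.

(iv) Otherwise there is a point $w_1$ outside the slice which has a unique nearest point $w_2$ in
the slice. For large $N$ the function $|w-w_1|^{-2}+|z-z_0|^2-N\Re(z-z_0)^2$ has a local maximum
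on $E$ close to $(z_0,w_2)$.
\end{proof}

\subsection{Separation of hulls}
We use Kallin's lemma in the following form; the proof is the usual one, cf.\ \cite{St}.

\begin{lemma}\label{l.kallin}
Suppose that $Q\in\mathcal P(K)$ takes no nonzero real value on $K$. Then the same is true on
$\widehat K$, and $\widehat K=\widehat K_+\cup\widehat K_-\cup\widehat K_0$, where $K_\pm$ is the
closure of $K\cap\{\pm\Im Q>0\}$ and $K_0=K\cap\{Q=0\}$.
\end{lemma}

\begin{proof}
The hull $Y$ of $Q(K)\cup\{0\}$ contains $Q(\widehat K)$ and meets $\rl$ only at $0$. By
Mergelyan's theorem $Q=Q_++Q_-$, where $Q_\pm\in\mathcal P(K)$ vanishes outside $K_\pm$. Let
$p\in\widehat K$. For every polynomial $G$ and every $n$ we have
$|G(p)|^n|Q_\pm(p)|\le C\|G\|^n_{K_\pm}$. Hence $p\in\widehat K_\pm$ if $Q_\pm(p)\ne0$. If
$Q(p)=0$, then $p\in\widehat K_0$, because $0$ is a peak point for $\mathcal P(Y)$.
\end{proof}

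A smooth curve need not lie in a complex curve, so we shall also need separating functions that
are only almost holomorphic.

\begin{lemma}\label{l.cut}
Given $k\ge1$ and $C\ge1$, there is $\e_0>0$ with the following property. Let $E$ be a local
maximum set in the unit ball, and let $P$ be a smooth function near $\overline E$ such that
$$
|P|\le\e_0,\quad |dP|\le C,\quad |\db P|+|\partial\db P|\le C|P|^{2k+3}\quad\text{on }E,
$$
and $|P|^k\le C|\Im P|$ on $bE$. Then $P$ takes no nonzero real value on $E$.
\end{lemma}

\begin{proof}
Suppose that $P(p)>0$ for some $p\in E$; for a negative value consider $-P$. Put $\eta=P^{-k}$,
and let $E'$ be the part of $E$ where $P\ne0$, $|\arg P|<\pi/2k$ and $|\Im\eta|<\pi$. For
$\zeta\in E'$ set
$$
\psi(\zeta)=\Re e^{-\eta}+\tfrac14e^{|\zeta|^2-\Re\eta}
=e^{-\Re\eta}\big(\cos\Im\eta+\tfrac14e^{|\zeta|^2}\big).
$$
We have $|\partial\eta||\db\eta|+|\partial\db\eta|=O(\e_0)$. Hence the Levi form of $\psi$ is at
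least $e^{-\Re\eta}(\frac14-O(\e_0))$, which is positive for small $\e_0$.

On $E'$ we have $\arg P=O(|P|^k)$. Therefore $\psi\to0$ as $P\to0$. Moreover, for small $\e_0$ a
point of $bE'$ with $P\ne0$ can neither lie in $bE$ nor satisfy $|\arg P|=\pi/2k$. At such a point
$|\Im\eta|=\pi$, and so $\psi<0$. Since $\psi(p)>0$, this contradicts Lemma~\ref{l.max}(i).
\end{proof}

\subsection{Complex points and the slice-Bennequin inequality}
Let $F$ be an oriented embedded disc in $\cx^2$. A complex point of $F$ is {\it positive} or
{\it negative} according as the complex orientation of its tangent plane agrees with that of $F$
or not. The {\it index} of an isolated complex point is the local degree of the complex Jacobian
of a parametrization, computed with respect to the complex orientation. Elliptic points have
index $1$ and hyperbolic points have index $-1$. If $\partial F$ contains no negative complex
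point, we write $I_-(F)$ for the total index of the negative complex points. Being a degree, it is
defined also when they are not isolated, and it is stable under $C^1$-small perturbations. We put
$d^c=i(\db-\partial)$.

\begin{theorem}\label{t.benn}
Let $\psi$ be a smooth strictly plurisubharmonic exhaustion function on an open set in $\cx^2$,
with regular value $0$. Let $F\subset\{\psi\le0\}$ be a smoothly embedded oriented closed disc
which meets $\{\psi=0\}$ transversally and exactly along $\partial F$. If $d^c\psi>0$ on the
oriented curve $\partial F$, then $I_-(F)\le0$.
\end{theorem}

This is a restatement of known results. Akbulut and Matveyev \cite{AM} and Lisca and Mati\'c
\cite{LM} proved that $tb+|rot|\le-1$ for a disc with Legendrian boundary in a Stein domain. By
Legendrian approximation, the self-linking number of a transverse boundary satisfies
$sl(\partial F,F)\le-1$; see also \cite[Thm 3.5]{LC}. The relative form of Lai's formulas
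\cite{La} gives $sl(\partial F,F)+1=2I_-(F)$; for the Legendrian version see \cite[\S4]{NS}.

\subsection{Three types of umbrellas}\label{s.types}
Put $r=t^2+|s|$. Then $|f|$ is comparable with $r$, and
\begin{equation}\label{e.exp}
\begin{aligned}
f&=sa+t^2b+ts\,c+t^3d+O(r^2),\\
\Delta&=2t\det(a,b)+s\det(a,c)+O(t^2+s^2).
\end{aligned}
\end{equation}
The real basis $(a,b,c,d)$ is positively oriented exactly when $\phi$ preserves orientation.
Conversely, any smooth germ $f$ with $f_t(0)=0$ for which \eqref{e.abcd} is a real basis has the
form $\phi\circ\pi$. Indeed, by Whitney's theorem on even functions $f=f_0+tsf_1+t^3f_2$, where
the $f_j$ are smooth functions of $(s,t^2)$. So we are free to make changes of parameters which
keep $f_t(0)=0$.

The umbrella is nondegenerate exactly when $d\Delta(0)$ has real rank two. Otherwise the rank is
one, and we say that the umbrella is {\it of type I} if $b\notin\cx a$, and {\it of type II} if
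$b\in\cx a$.

If $b\notin\cx a$, we use linear coordinates $(Z,W)$ in which $a=(1,0)$, $b=(0,1)$,
$c=(c_1,c_2)$, $d=(d_1,d_2)$. We compute $\Delta$ in these coordinates, and put
$$
\alpha=\Im c_1,\qquad\alpha'=\Im d_1,\qquad\gamma=\Im c_2,\qquad\delta=\Im d_2 .
$$
The umbrella is nondegenerate if and only if $\gamma\ne0$, and
\begin{equation}\label{e.or}
\phi\text{ preserves orientation}\iff\alpha\delta-\alpha'\gamma<0 .
\end{equation}

For a degenerate umbrella multiply $\Delta$ by a constant, if necessary, to make $d\Delta(0)$
real. Then $\Gamma=\{\Re\Delta=0\}$ is a smooth curve, which the origin divides into two halves.
Put $\beta=\Im\Delta|_\Gamma$. We say that $\beta$ {\it oscillates} if on one of the halves it
takes both signs arbitrarily close to the origin.

\begin{lemma}\label{l.osc}
A degenerate umbrella has no essential complex points if and only if $\beta$ does not oscillate.
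If $\beta$ oscillates, then arbitrarily close to the origin there are oriented discs
$D\not\ni0$ with $\Delta\ne0$ on $\partial D$ and $I_-(f(D))=1$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ does not oscillate, and let $D$ be as in Definition~\ref{d.ess}. Choose a real
function $\chi$ supported in the interior of $D$, nonzero at the zeros of $\Delta$ in $D$, and
having on each half of $\Gamma$ the same weak sign as $\beta$. Then $\Delta+i\chi$ has no zeros in
$D$, so the winding number vanishes.

Let $Z$ be a linear function with $Z(a)=1$. At a complex point the complex orientation agrees with
the orientation $(s,t)$ exactly when
$$
\Im(\partial_tZ/\partial_sZ)=\Im Z(2tb+sc)+O(t^2+s^2)
$$
is positive. On the tangent line of $\Gamma$ the vector $2tb+sc$ is a nonreal multiple of $a$.
Hence all complex points on one half of $\Gamma$ have the same sign. If $\beta$ oscillates on this
half, then it changes sign in both directions, and thin discs around the corresponding arcs give
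both winding numbers $1$ and $-1$. Take a disc with total index $1$, and orient it so that its
complex points are negative.
\end{proof}

Finally, put $K_\e=f(\{r\le\e\})$ and $E_\e=\widehat K_\e\setminus S$. This is a local maximum set
in a ball of radius $C\e$ about the origin, and $bE_\e\subset S$.

\begin{lemma}\label{l.approx}
If $E_\e=\varnothing$ for some $\e>0$, then $\mathcal P(K_\e)=C(K_\e)$. In particular all compact
subsets of $K_\e$ are polynomially convex.
\end{lemma}

\begin{proof}
The polynomially convex set $X=\widehat K_\e\subset S$ is locally contained in a totally real
surface outside a compact subset $X_0$ of a rectifiable arc. By Alexander's theorem on rectifiable
arcs \cite[\S3.1]{St}, $\mathcal P(X_0)=C(X_0)$. The theorem of O'Farrell, Preskenis and Walsh
\cite{OPW} states that, for such a pair $(X,X_0)$, every continuous function on $X$ whose
restriction lies in $\mathcal P(X_0)$ belongs to $\mathcal P(X)$.
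\end{proof}

\section{Polynomial convexity of nondegenerate umbrellas}\label{s.nondeg}

\begin{prop}\label{p.nondeg}
If the umbrella is nondegenerate and $\phi$ preserves orientation, then $E_\e=\varnothing$ for
small $\e$.
\end{prop}

\begin{proof}
Put $\ell=t+c_2s/2$. Since $\gamma\ne0$, the quantity $|\ell|$ is comparable with $|t|+|s|$. For a
suitable $k_0\in\cx$ we have on $S$
$$
W+k_0Z^2=\ell^2+d_2t^3+O(r|\ell|^2).
$$
This function has a square root $\xi$ of class $C^1$ with $d\xi(0)=d\ell$. As
$t^3/\ell=t^2+O(|ts|)$, we get
$$
\xi=t+\tfrac12(c_2s+d_2t^2)+O(r^{3/2}),\qquad Z=s+c_1ts+d_1t^3+O(r^2).
$$
The set $M=\{(Z,\xi)(t,s):r\le\e\}$ is a small piece of a totally real $C^1$ surface, so it is
polynomially convex \cite{St}. The preimage of $K_\e$ under the proper polynomial map
$(Z,\xi)\mapsto(Z,\xi^2-k_0Z^2)$ is $M\cup M^-$, where $M^-$ is the image of $M$ under
$\xi\mapsto-\xi$.

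Consider the polynomial
$$
Q=\xi(Z+k\xi^2),\qquad k=\frac{\delta-2\alpha}{3\gamma}.
$$
On $M$ we have
\begin{align*}
2\Im Q&=\gamma s^2+(\delta+2\alpha+3k\gamma)st^2+(2\alpha'+3k\delta)t^4+O(r^{5/2})\\
&=\gamma^{-1}\big[(\gamma s+\delta t^2)^2-2(\alpha\delta-\alpha'\gamma)t^4\big]+O(r^{5/2}).
\end{align*}
By \eqref{e.or}, $\gamma\Im Q>0$ on $M\setminus\{0\}$. Since $Q$ is odd in $\xi$, the opposite
inequality holds on $M^-\setminus\{0\}$. By Lemma~\ref{l.kallin} the union $M\cup M^-$ is
polynomially convex. A compact set whose preimage under a proper holomorphic map $\cx^2\to\cx^2$
is polynomially convex is itself polynomially convex \cite[\S1.6]{St}. Hence
$\widehat K_\e=K_\e$.
\end{proof}

\section{Polynomial convexity of umbrellas of type I}\label{s.I}

Here $\gamma=0$ and $\alpha\delta\ne0$. The curve $\Gamma$ is a graph $t=t_\Gamma(s)$, and we
regard $\beta$ as a function of $s$. The substitution $t\mapsto-t$ changes the signs of $\alpha$,
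$\delta$ and $\beta$, so we assume that $\alpha>0$. Then $\phi$ preserves orientation exactly when
$\delta<0$.

\begin{prop}\label{p.I}
Suppose that either $\delta>0$ and $\beta\ge0$, or $\delta<0$ and $\beta$ does not oscillate. Then
$E_\e=\varnothing$ for small $\e$.
\end{prop}

\subsection{Adapted coordinates}
Replacing $t$ by $t-t_\Gamma(s)$ we achieve $\Gamma=\{t=0\}$ and $c_2=0$. Replacing $s$ by
$s+kt^2$ and $Z$ by $Z+kW$, with $k$ real, adds $k(\delta-\alpha)$ to $\alpha'$. So when
$\delta<0$ we may also assume that $\alpha'=0$. These changes do not affect $\alpha$, $\delta$ or
$\beta$. Put $S_\pm=f(\{\pm t\ge0\})$.

For a smooth function $h$ of a real variable let $h^\cx$ be a smooth extension to $\cx$ such that
$\db h^\cx$ vanishes to infinite order on $\rl$, cf.\ \cite{HW}. Take $h=(h_1,h_2)=f(0,\cdot)$ and
$n=(0,1/h_1')$. In this section $(z,w)$ are the smooth coordinates defined by
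$$
(Z,W)=h^\cx(z)+w\,n^\cx(z).
$$
They agree with $(Z,W)$ to first order at the origin. The forms $\db z$ and $\db w$ vanish to
infinite order on $\{\Im z=0\}$. Since $\det(h',n)=1$, on $S$ we have
$\partial_tw(0,s)=\Delta(0,s)=i\beta(s)$. Therefore $S$ is given by
\begin{equation}\label{e.nf}
z=s+t\,\zeta(t,s),\qquad w=it\beta(s)+t^2A(s)+t^3B(t,s),
\end{equation}
with smooth functions satisfying
$$
\zeta=c_1s+d_1t^2+O(r^{3/2}),\qquad \beta=O(s^2),\qquad A(0)=1,\qquad B(0)=d_2 .
$$

On $bE_\e$ we have $|\Im z|\le C\e|t|$, $|w|\le C|t|$ and $\Re w\ge t^2/2$. For small $\e$ the
function $(\Im z)^2+\e^2|w|^2-C\e^2\Re w$ is plurisubharmonic near $E_\e$, because the errors in
its Levi form are $O(\e^N)$ for every $N$. Hence, with $C$ independent of $\e$,
\begin{equation}\label{e.apriori}
(\Im z)^2+\e^2|w|^2\le C\e^2\Re w\qquad\text{on }E_\e .
\end{equation}
The points with $w=0$ and $z$ real belong to $S$, so $w\ne0$ on $E_\e$.

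\subsection{One half of the umbrella}

\begin{lemma}\label{l.half}
For small $\e$ there is no nonempty relatively open set $E\subset E_\e$ with $bE\subset S_+$ or
with $bE\subset S_-$.
\end{lemma}

\begin{proof}
The two cases are alike. Suppose that $\e_j\to0$ and $p_j\in E_j\subset E_{\e_j}$, where $E_j$ is
relatively open and $bE_j\subset S_+$. Put
$$
s_j=\Re z(p_j),\qquad\lambda_j=|\beta(s_j)|+|w(p_j)|^{1/2},\qquad\mu_j=\lambda_j\sqrt{\e_j},
$$
so that $0<\lambda_j\le C\sqrt{\e_j}$. Introduce the coordinates $z'=(z-s_j)/\mu_j$ and
$w'=w/\lambda_j^2$. Where $(z',w')$ is bounded, $\db z$ and $\db w$ are $O(\mu_j^N)$ for every $N$,
together with their derivatives. As $\lambda_j\ge\mu_j$, the complex structure written in
$(z',w')$ converges smoothly to the standard one.

By \eqref{e.apriori} we have $(\Im z')^2\le C\e_j\Re w'$ on $E_j$. Passing to a subsequence, we
may assume that
$$
\overline E_j\to X\subset\{\Im z'=0,\ \Re w'\ge0\},\qquad p_j\to p=(0,w_0)\in X,\qquad
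\beta(s_j)/\lambda_j\to\beta_0,
$$
where $|\beta_0|+|w_0|^{1/2}=1$.

Substitute $s=s_j+\mu_js'$ and $t=\lambda_jt'$ in \eqref{e.nf}. The points of $S$ with bounded
$(z',w')$ have bounded $(t',s')$. On such sets $\zeta=O(\e_j)$, together with its derivatives in
$(t',s')$. Since $\mu_j/\lambda_j\to0$, the parametrizations converge smoothly to
$$
(t',s')\mapsto(s',\ t'^2+i\beta_0t').
$$
Thus $S_+$ converges to $\rl\times L$, where $L=\{t'^2+i\beta_0t':t'\ge0\}$. By
Lemma~\ref{l.max}(ii) and (iv), each slice of $X\setminus(\rl\times L)$ is open and closed in the
connected set $\cx\setminus L$. It lies in the right half-plane, so it is empty. Hence
$X\subset\rl\times L$.

If $\beta_0\ne0$, the limit map is a totally real embedding, and we let $M_j$ be the rescaled
surface $S$. If $\beta_0=0$, then $w_0=1$, and we let $M_j$ be the rescaled $S_+$, which converges
smoothly to $\rl^2$ near $p$. In both cases Lemma~\ref{l.max}(iii) gives $p\notin X$, a
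contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{p.I}}
Below, $o(1)$ refers to $r\to0$.

\medskip
{\it Case 1: $\delta>0$ and $\beta\ge0$.} Put $P=w/A^\cx(z)$. On $S$ we have
$A^\cx(z)=A(s)+O(|t|r)$, so \eqref{e.nf} gives
$$
\Im P=t\beta(s)(1+o(1))+t^3(\delta+o(1)),\qquad |P|\le C|t| .
$$
Hence $\Im P$ has the sign of $t$, and $|P|^3\le C|\Im P|$ on $S$. On $E_\e$ we have $P\ne0$ and,
by \eqref{e.apriori}, $(\Im z)^2\le C|P|$. So $\db P$ and $\partial\db P$ are $O(|P|^N)$ there
for every $N$, uniformly in $\e$. By Lemma~\ref{l.cut}, $\Im P\ne0$ on $E_\e$ for small $\e$. The
sets $E_\pm=E_\e\cap\{\pm\Im P>0\}$ then satisfy $bE_\pm\subset S_\pm$, and they are empty by
Lemma~\ref{l.half}.

\medskip
{\it Case 2: $\delta<0$ and $\beta$ does not oscillate.} We first show that, for small $\e$,
\begin{equation}\label{e.sector}
\Re W<2|\Re Z|\qquad\text{on }E_\e .
\end{equation}
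The inequality $|\Im(Z,W)|^2\le C\e|\Re(Z,W)|^2$ holds on $bE_\e$ by \eqref{e.exp}, and hence on
$E_\e$ by the maximum principle. Put $Q=W^2-Z^2$. Since $\alpha'=\gamma=0$, on $S$ we have
$$
\Re Q=t^4-s^2+O(r^{5/2}),\qquad\Im Q=2t(\delta t^4-\alpha s^2)+O(r^3).
$$
Where $\Re Q>0$ we have $r\le Ct^2$, so there $\Im Q$ is nonzero and has the sign of $-t$. Thus
$Q(K_\e)$ misses the positive real axis, and therefore so does $Q(\widehat K_\e)$.

Suppose that \eqref{e.sector} fails at points $p_j\in E_{\e_j}$, where $\e_j\to0$, and say
$\Im Q(p_j)<0$. Put $E_j=E_{\e_j}\cap\{\Re Q>0,\ \Im Q<0\}$, and dilate by the factor $1/|p_j|$.
Along a subsequence $\overline E_j\to X\subset\rl^2$ and $p_j\to p\in X$, where $|p|=1$ and
$W(p)\ge2|Z(p)|$. Near $p$ the set $bE_j$ lies in the dilated $S_+$, and these surfaces converge
smoothly to $\rl^2$. This contradicts Lemma~\ref{l.max}(iii) and proves \eqref{e.sector}.

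By \eqref{e.apriori} we also have $\Re W\ge-C|(Z,W)|^2$ on $E_\e$. Hence $|(Z,W)|\le3|\Re Z|$
there, and $E_\e$ splits into two relatively open parts according to the sign of $\Re Z$. Let $E$
be one of them. On $E$ we have $0<|w|\le C|z|$. On $bE$ we have $r\le C|s|$, the parameter $s$
keeps its sign, and either $\beta(s)\le0$ throughout or $\beta(s)\ge0$ throughout. In the first
case put $m=0$. In the second choose an even integer $m$ with $\delta+m\alpha>0$. Let
$$
P=z^mw/A^\cx(z).
$$
On $bE\setminus\{0\}$ we have $z/s=1+t\zeta/s$, where $\zeta/s$ is bounded and
$\Im(\zeta/s)=\alpha+o(1)$. Consequently
$$
\Im P=s^m\big[t\beta(s)(1+o(1))+t^3(\delta+m\alpha+o(1))\big].
$$
The two terms do not have opposite signs. So the sign of $\Im P$ determines that of $t$, and
$|P|^{2m+3}\le C|t|^{2m+3}\le C|\Im P|$ on $bE$. On $E$ we have $P\ne0$ and
$|\Im z|^{2m+2}\le C|w|^{m+1}\le C|P|$. As in Case~1, Lemmas~\ref{l.cut} and~\ref{l.half} show
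that $E$ is empty. \qed

\section{Polynomial convexity of umbrellas of type II}\label{s.II}

Let $b\in\cx a$. Choose a linear function $z$ with $z(a)=i$; then $\Re z(b)\ne0$. After changing
the signs of $s$ and $z$ if necessary, rescaling $t$, and adding a multiple of $t^2$ to $s$, we
have $z(b)=1$. Choose a linear function $w$ with $w(a)=0$ and $w(c)=i$. Then $S$ is given by
\begin{equation}\label{e.II}
z=t^2+is+O(r^{3/2}),\qquad w=t(\kappa t^2+is)+O(r^2),
\end{equation}
where $\kappa\in\cx$ and $\Re\kappa\ne0$. The map $\phi$ preserves orientation exactly when
$\Re\kappa>0$.

\begin{prop}\label{p.II}
If $\Re\kappa\ne2/3$, or if $S$ has no essential complex points, then $E_\e=\varnothing$ for
small $\e$.
\end{prop}

On $S$ we have $\Re z\ge t^2/2-Cs^2$ and $-\Re z^2\ge s^2/2-Ct^4$. We replace $z$ by the local
holomorphic coordinate $z-Nz^2$ with $N$ large. This preserves \eqref{e.II} and gives $\Re z\ge0$
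on $S$. The maximum principle, applied to $-\Re z$ and to $|w|^2|z+\lambda|^{-3}$ with
$\lambda\downarrow0$, shows that
\begin{equation}\label{e.cone}
\Re z\ge0,\qquad|w|\le C|z|^{3/2}
\end{equation}
on $E_\e$. Powers of $z$ are principal, and we put $q=wz^{-3/2}$. On a compact set satisfying
\eqref{e.cone}, every function $z^\mu G(q)$, with $\mu>0$ and $G$ a polynomial, is a uniform limit
of polynomials. To see this, replace $z$ by $z+\lambda$ and let $\lambda\downarrow0$.

\subsection{The homogeneous model}
Let $S_0$ be the surface $z=t^2+is$, $w=t(\kappa t^2+is)$. Put
$$
u_*=3(1-\kappa),\qquad g(\nu)=\nu-\tfrac13u_*\nu^3 .
$$
On $S_0$ we have $q=g(\nu)$ with $\nu=tz^{-1/2}$. For $t>0$ we can write $\nu=u^{-1/2}$, where
$u=1+i\tan\theta$ and $\theta=\arg z$. So $\nu$ runs over the boundary of the convex lemniscate
lobe
$$
\Lambda=\{0\}\cup\{\nu:\Re\nu>0,\ \Re\nu^{-2}\ge1\}.
$$
For $t\ge0$ the function $q=q(\theta)$ depends on $\theta$ alone, $q(\pm\pi/2)=0$, and
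\begin{equation}\label{e.qprime}
q'(\theta)=-\tfrac i2\,u^{-5/2}(u-u_*)\sec^2\theta .
\end{equation}

If $\Re\kappa>0$, the ratio $(\kappa t^2+is)/(t^2+is)$ stays in a closed disc not containing $0$.
If $\Re\kappa<0$, the same is true of $(\kappa t^2+is)/(t^2-is)$. Hence there is a constant
multiple $Q$ of $w/z$, respectively of $wz$, such that on $S_0$ the function $\Im Q$ has the sign
of $t$, and $Q=0$ for $t=0$.

The complex Jacobian of $S_0$ is $-s+i(3\kappa-2)t^2$. If $\Re\kappa\ne2/3$, then
$S_0\setminus\{0\}$ is totally real, and we put $H=\varnothing$. If $\Re\kappa=2/3$, the complex
points are those with $z=u_*t^2$. We then put $\theta_*=\arg u_*$, $q_*=q(\theta_*)\ne0$ and
$$
H=\{z\ne0,\ |\arg z-\theta_*|<\eta,\ |q^2-q_*^2|<\eta\}.
$$
Here $\eta>0$ is small; in particular $\Im Q\ne0$ on $\overline H\setminus\{0\}$.

\begin{lemma}\label{l.model}
Let $E\subset\cx^2\setminus S_0$ be a local maximum set satisfying \eqref{e.cone}, with
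$bE\subset S_0$ and $E\setminus\overline H$ bounded. Then $E=\varnothing$.
\end{lemma}

\begin{proof}
{\it Case 1: $\Re\kappa<2/3$.} Here $E$ is bounded, so it suffices to prove that
$S_0\cap\{|z|\le R\}$ is polynomially convex. For a closed interval $I\subset[-\pi/2,\pi/2]$ let
$K(I)$ be the part of this set where $t\ge0$ and $\theta\in I$, including the origin. A finite
union of the arcs $K(\{\theta\})$ is a graph over a union of segments issuing from $0$ in the
$z$-plane. It is polynomially convex by Lavrentiev's theorem.

Suppose that a point $p\notin S_0$ lies in the hull. By Lemma~\ref{l.kallin} applied to $Q$, and by
the symmetry $w\mapsto-w$, we may assume that $p\in\widehat{K(I)}$ for some $I$. Hulls commute with
decreasing intersections, so we can take $I$ minimal. It is not a point.

Since $\Re u_*>1$, formula \eqref{e.qprime} shows that $\arg q'(\theta)$ has negative derivative:
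the curve $q(\theta)$ turns strictly to the right. In particular $q(I)$ is not a segment, and it
has a supporting line at a point $q(\theta_0)$ with $\theta_0$ interior to $I$. Let $h$ be a
nonzero constant multiple of $q-q(\theta_0)$ with $\Re h\ge0$ on $q(I)$. The direction of turning
gives $\arg h\to\pm\pi/2$ as $\theta\to\theta_0\pm0$. Hence, for large $N$, the quantity
$\arg h+N(\theta-\theta_0)$ has the sign of $\theta-\theta_0$ wherever $h\ne0$. For small $\mu>0$
the same is true of the imaginary part of
$$
h^\mu\,(e^{-i\theta_0}z)^{N\mu}\in\mathcal P(K(I)).
$$
This function vanishes only on finitely many arcs $K(\{\theta\})$. By Lemma~\ref{l.kallin},
$p\in\widehat{K(I')}$, where $I'$ is one of the two parts into which $\theta_0$ divides $I$. This
contradicts minimality.

\medskip
{\it Case 2: $\Re\kappa\ge2/3$.} Now $\Re u_*\le1$. On $\Lambda$ the derivative $g'=1-u_*\nu^2$
takes values in a closed disc which does not have $0$ in its interior, and hence in a closed
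half-plane bounded by a line through $0$. Integration along segments shows that $g$ is injective
on $\Lambda$. Let $\nu(q)$ be the inverse function on the closed Jordan domain $T=g(\Lambda)$.

The maximum principle holds on relatively open subsets of $E$ for functions that are $O(1+|z|)$.
Indeed, if $E$ is unbounded, one subtracts a small multiple of
$\Re(e^{-i\theta_*}z)^2$, which is at least $|z|^2/2-C$ on $E$.

For large $R$ the set $E\cap\{|z|<R\}$ lies in the hull of
$(S_0\cup\overline H)\cap\{|z|\le R\}$. By Lemma~\ref{l.kallin}, $E$ is the union of
$E\cap\{w=0\}$ and the two sets $E_\pm=E\cap\{\pm\Im Q>0\}$. A point of $bE_+\setminus\{0\}$
either lies in $S_0$ and has $t\ge0$, or has $w=0$. In both cases $q\in T$, and $z^{1/2}\nu(q)$ is
real. Let $G$ be a polynomial. As $|z|^{1/2}\le\sqrt2\Re z^{1/2}$, the maximum principle gives
\begin{align*}
\Re\big(z^{1/2}G(q)\big)&\le\sqrt2\,\|G\|_T\Re z^{1/2},\\
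\big|\Im\big(z^{1/2}G(q)\big)\big|&\le\sqrt2\,\|G-\nu\|_T\Re z^{1/2}
\end{align*}
on $E_+$. The first inequality, applied to constant multiples of the powers of $G$, shows that
$q(E_+)\subset T$. The second, with Mergelyan's theorem, shows that $\tau=z^{1/2}\nu(q)$ is real
on $E_+$.

Put $\tau=-z^{1/2}\nu(-q)$ on $E_-$ and $\tau=0$ where $w=0$. We obtain a continuous real function
on $\overline E$ which equals $t$ on $bE$ and satisfies
$$
w=\tau z-\tfrac13u_*\tau^3,\qquad\Re z\ge\tau^2 .
$$
A point with $\Re z=\tau^2$ belongs to $S_0$, so $\Re z>\tau^2$ on $E$. In particular
$z\ne u_*\tau^2$ there, that is, $\tau$ is a simple root of the above cubic equation. Hence $\tau$
is locally on $E$ the restriction of a holomorphic function. The function $\Re(z-\tau^2)$ is
positive on $E$ and zero on $bE$. By the maximum principle $E$ is empty.
\end{proof}

\subsection{Proof of Proposition~\ref{p.II}}
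{\it Step 1: for fixed $\eta$ and small $\e$ we have $E_\e\subset H$.} Otherwise there are
$\e_j\to0$ and points $p_j\in E_{\e_j}\setminus H$, which we choose so that $|z|\le2|z(p_j)|$ on
$E_{\e_j}\setminus H$. Apply the dilations $(z,w)\mapsto(z/\rho_j^2,w/\rho_j^3)$, where
$\rho_j^2=|z(p_j)|$. They preserve $H$ and \eqref{e.cone}. The dilated surfaces $S$ converge to
$S_0$, smoothly away from the origin. Along a subsequence the dilated sets $\overline E_{\e_j}$
converge to a set $X$, and $p_j\to p\in X\setminus H$ with $|z(p)|=1$. By Lemma~\ref{l.max}(ii),
the set $X\setminus S_0$ satisfies the hypotheses of Lemma~\ref{l.model}. Hence $X\subset S_0$.
Since $S_0$ is totally real at $p$, this contradicts Lemma~\ref{l.max}(iii).

This proves the proposition when $\Re\kappa\ne2/3$.

\medskip
{\it Step 2: a blow-up.} Let $\Re\kappa=2/3$, so that $u_*=1+i\sigma_*$. Substitute
$s=(\sigma_*+\sigma)t^2$ in \eqref{e.II}. Then $z/t^2$ and $w/t^3$ are smooth functions of
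$(\sigma,t)$ near $(0,0)$, and so is
$$
F(\sigma,t)=(\zeta,\ w/\zeta^3),\qquad\zeta=t\,(z/t^2)^{1/2}.
$$
We have $f=\Pi\circ F$, where $\Pi(\zeta,q)=(\zeta^2,q\zeta^3)$. With $u=u_*+i\sigma$,
$$
\partial_\sigma F(\sigma,0)=\big(0,\tfrac12\sigma u^{-5/2}\big),\qquad
\partial_t\zeta(\sigma,0)=u^{1/2}.
$$
Compute the vectors \eqref{e.abcd} for $F$, with $(\sigma,t)$ in the roles of $(t,s)$. The first
two form a complex basis, in which
$$
c_1=\frac{i}{2u_*},\qquad d_1=0,\qquad d_2=-\frac{5i}{3u_*}.
$$
Thus $\alpha>0$, $\alpha'=0$ and $\delta<0$. So $F$ is again an open umbrella, with vertex
$(0,q_*)$. It is orientation preserving by \eqref{e.or}, and it is nondegenerate or of type I.

In the latter case its curve $\Gamma$ is a graph over the $t$-axis. For $t\ne0$ the Jacobians of
$F$ and $f$ differ by a nonvanishing factor. An oscillation for $F$ would therefore give essential
complex points on $S$, which is excluded. By Propositions~\ref{p.nondeg} and~\ref{p.I} and
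Lemma~\ref{l.approx}, the image $K'$ under $F$ of some compact neighbourhood of $(0,0)$ is
polynomially convex.

Now take $\eta$ small, and then $\e$ small. Each point of $H$ has a unique $\Pi$-preimage with $q$
close to $q_*$, and this preimage depends holomorphically on the point. So $E_\e$ lifts to a
bounded local maximum set $E'$. A point of $bE'$ with $\zeta\ne0$ lies over a point of
$S\cap\overline H$ near the origin. For such a point $\sigma$ and $t$ are small. Hence
$bE'\subset K'\cup\{\zeta=0\}$. The maximum principle for the functions $\zeta G^n$, where $G$ is a
polynomial and $n\to\infty$, gives $E'\subset\widehat{K'}=K'$. Then $E_\e\subset\Pi(K')\subset S$,
which means that $E_\e$ is empty. \qed

\section{Nonconvex umbrellas: proof of the main theorems}\label{s.neg}

\subsection{An obstruction to Stein neighbourhoods}
For small $\e>0$ the map
$$
f^\e(t,s)=\phi\big(ts,\tfrac23(t^3+\e t),t^2,s\big)
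$$
is a smooth embedding. Let $B$ be a small open ball centred at the origin. Put
$K=S\cap\overline B$ and $N=K\cap f(\{\Delta=0\})$.

\begin{lemma}\label{l.obstr}
Suppose that $K$ has a basis of Stein neighbourhoods. Let $D\subset f^{-1}(B)$ be a smoothly
bounded oriented closed disc such that $0\notin\partial D$ and all complex points on
$f(\partial D)$ are positive. Suppose that there is a smooth plurisubharmonic function $\chi_0$
near $N$ such that, near $f^{-1}(N)$, the function $\chi_0\circ f$ is a defining function of $D$.
Then $I_-(f^\e(D))\le0$ for small $\e>0$.
\end{lemma}

If $\Delta\ne0$ on $\partial D$, the hypotheses on $D$ hold for either orientation, with $\chi_0$
locally equal to $\pm1$.

\begin{proof}
At a positive complex point of $f(\partial D)$ the form $d^c\chi_0$ is positive on the oriented
tangent vector $v$ of this curve. At a totally real point $iv$ is not tangent to $S$, so a defining
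function of $D$ can be extended off $S$ with any prescribed value of $d^c$ on $v$. A partition of
unity gives a smooth function $\chi$ near $K$, equal to $\chi_0$ near $N$, such that $\chi\circ f$
is a defining function of $D$ and $d^c\chi>0$ on $f(\partial D)$.

Let $p\in K\setminus N$. On a small ball centred at $p$ the function $\dist(\cdot,S)^2$ is strictly
plurisubharmonic. Subtract from it a nonnegative function of small $C^2$ norm which vanishes near
$p$ and is positive on the boundary sphere, and take the positive part. The result extends by zero
to a continuous plurisubharmonic function $\rho_p$ near $K$. It satisfies
$0\le\rho_p\le\dist(\cdot,S)^2$, and it equals $\dist(\cdot,S)^2$ near $p$. Adding to $\chi$ large
multiples of finitely many $\rho_p$, we obtain a plurisubharmonic function on a neighbourhood $V$
of $K$. Because of the quadratic bound, its mollifications converge to $\chi$ at the points of
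$K$, uniformly and together with their first derivatives.

Take a Stein open set $\Omega$ with $K\subset\Omega\Subset V$. To a mollification add a small
multiple of the squared norm, a smooth plurisubharmonic exhaustion function of $\Omega$ vanishing
near $K$, and a small constant. This gives a strictly plurisubharmonic exhaustion function $\psi$
of $\Omega$, with regular value $0$, whose $1$-jet along $K$ is as close as we wish to that of
$\chi$. For small $\e$ the set $\{\psi\circ f^\e\le0\}$ has a component $D'$ which is a disc
$C^1$-close to $D$, and $f^\e(D')$ satisfies the hypotheses of Theorem~\ref{t.benn}. There are no
negative complex points near $\partial D$, so $I_-(f^\e(D))=I_-(f^\e(D'))\le0$.
\end{proof}

\begin{prop}\label{p.neg}
In each of the following cases no compact neighbourhood of the origin in $S$ has a basis of Stein
neighbourhoods:
\begin{itemize}
\item[(i)] the umbrella is degenerate and $\beta$ oscillates;
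\item[(ii)] the umbrella is nondegenerate and $\phi$ reverses orientation;
\item[(iii)] the umbrella is of type I, $\phi$ reverses orientation, and $\alpha\beta$ takes
negative values arbitrarily close to the origin.
\end{itemize}
\end{prop}

\begin{proof}
If some compact neighbourhood has such a basis, then so does $K=S\cap\overline B$ for every small
ball $B$. Case (i) now follows from Lemmas~\ref{l.osc} and~\ref{l.obstr}.

In the other cases we use the coordinates $(Z,W)$. The complex Jacobian of $f^\e$ is
$$
\Delta^\e=\Delta+\e\big(d_2+O(|t|+|s|)\big),\qquad\text{where }\ \Delta=2t+c_2s+O(t^2+s^2).
$$
At a complex point of $f^\e$ the complex orientation agrees with the orientation $(s,t)$ exactly
when
\begin{equation}\label{e.sign}
\Im(\partial_tZ/\partial_sZ)=\alpha s+\alpha'\e+O(t^2+s^2+\e^2)
\end{equation}
is positive.

(ii) Let $D$ be a small disc centred at the origin. The function $\Delta^\e$ has exactly one zero
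in $D$, at which $s=-\e\delta/\gamma+O(\e^2)$ and $t=O(\e)$. Its degree with respect to $(s,t)$
is the sign of $-\gamma$. The quantity \eqref{e.sign} has the sign of
$-(\alpha\delta-\alpha'\gamma)/\gamma$, which by \eqref{e.or} is also the sign of $-\gamma$. So
the index is $1$. Orienting $D$ so that this point is negative, we contradict
Lemma~\ref{l.obstr}.

(iii) Using the substitutions $t\mapsto-t$ and $s\mapsto-s$, we may assume that $\alpha>0$,
$\delta>0$, and $\beta(s_0)<0$ for a small $s_0>0$. The function $\Re Z\circ f$ increases with $s$
along $\Gamma$. Choose a thin disc $D$ which meets $\Gamma$ in the arc $|s|\le s_0$, has boundary
transverse to $\Gamma$, and near the endpoint $s=-s_0$ has the form $\{\Re Z\circ f\ge x_0\}$.
Orient $D$ by $(t,s)$. By \eqref{e.sign} with $\e=0$, this endpoint is positive if it is a complex
point. The other endpoint is totally real. Put $\chi_0=x_0-\Re Z$ near the part of $N$ where
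$s<s_0$, and $\chi_0=1$ near the rest of $N$. Then Lemma~\ref{l.obstr} applies.

The zeros of $\Delta^\e$ lie on the curve $\{\Re\Delta^\e=0\}$. It is a graph over the $s$-axis,
on which $t=O(|s|+\e)$ and $\Im\Delta^\e=\e\delta+O(s^2+\e^2)$. Fix a large $C$. For small $\e$
there are no zeros with $|s|\le C\e$. By \eqref{e.sign}, the negative complex points are exactly
the zeros with $s>C\e$. The function $\Re\Delta^\e$ increases with $t$, and along the curve
$\Im\Delta^\e$ passes from a positive value at $s=C\e$ to a negative value near $s=s_0$. So these
zeros have total degree $1$ with respect to $(s,t)$, which is their complex orientation. Thus
$I_-(f^\e(D))=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{t.plus}, \ref{t.minus} and~\ref{t.equiv}}
Suppose that $\phi$ preserves orientation. If $S$ has no essential complex points, then
$E_\e=\varnothing$ for small $\e$, by Lemma~\ref{l.osc} and Propositions~\ref{p.nondeg},
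\ref{p.I} and~\ref{p.II}. Otherwise the umbrella is degenerate and $\beta$ oscillates, so
Proposition~\ref{p.neg}(i) applies.

Suppose that $\phi$ reverses orientation. In case (i) of Theorem~\ref{t.minus} the umbrella is of
type II with $\Re\kappa<0$, and $E_\e=\varnothing$ by Proposition~\ref{p.II}. In case (ii) it is of
type I with $\alpha\delta>0$ and $\alpha\beta\ge0$, and $E_\e=\varnothing$ by
Proposition~\ref{p.I}. All other cases are covered by Proposition~\ref{p.neg}(ii) and (iii).

When $E_\e=\varnothing$, Lemma~\ref{l.approx} gives (i) and (ii) of Theorem~\ref{t.equiv}. Each of
these implies (iii), because polynomially convex sets have bases of Stein neighbourhoods. When
Proposition~\ref{p.neg} applies, (iii) fails, and hence so do (i) and (ii). This proves the three
theorems. \qed

\begin{proof}[Proof of Corollary~\ref{c.plus}]
If $S\setminus\{0\}$ is totally real, it has no essential complex points. Suppose that $D\phi(0)$
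preserves the standard symplectic form $\omega$. Then $\omega(a,b)=\omega(a,c)=0$, while
$\omega(a,ia)\ne0$. So the umbrella is nondegenerate, and $S\setminus\{0\}$ is totally real. If
$\phi$ is real analytic and the umbrella is degenerate, then $\beta$ is real analytic and cannot
oscillate.
\end{proof}

\begin{ex}
The umbrella
$$
f(t,s)=\big((s+it^2)e^t,\ (s-it^2)e^{-t}\big)
$$
has $c=-ib$ and $d=ia$. It is nondegenerate and orientation reversing. Here the failure of
convexity can be seen directly. For $\rho>0$ the map $\zeta\mapsto(\rho e^\zeta,\rho e^{-\zeta})$
on the domain $\{t+i\theta:\ 0<\theta<\pi,\ t^2<\rho\sin\theta\}$ is an analytic disc attached to
$S$ along the curve $s^2+t^4=\rho^2$.
\end{ex}

\begin{ex}
Let $\beta(s)=O(s^2)$ be a smooth real function, and let
$$
f(t,s)=\big(s+its,\ t^2+i\delta t^3+it\beta(s)\big).
$$
This umbrella is of type I, with $\alpha=1$ and $\Gamma=\{t=0\}$. For $\delta=-1$ and
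$\beta=e^{-1/s^2}\sin(1/s)$ it is orientation preserving but not locally polynomially convex. So
Corollary~\ref{c.plus}(ii) does not extend to all smooth maps. For $\delta=1$ it is orientation
reversing, and it is locally polynomially convex for $\beta=e^{-1/s^2}$ but not for
$\beta=-e^{-1/s^2}$. Thus, for either orientation, no criterion can be given in terms of the Taylor
series of $\phi$ alone.
\end{ex}

\end{document}
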